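\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eE}{\mathbb{E}}
\newcommand{\rR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Minimum Error of Differentially Private Vector Summation,\\ Up to a Vanishing Additive Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian noise is the standard way to release a sum of vectors of norm at most one under
$(\eps,\delta)$-differential privacy. We determine the least mean squared error $R_d^*(\delta)$ of any
mechanism for this task, up to a term that vanishes as the dimension $d$ grows. For fixed $\eps$, and
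fixed $\delta$ below an explicit threshold $\delta_*$ (about $0.65$ when $\eps=1$),
\[ R_d^*(\delta)=d\sigma^2-\tfrac12\eps^2\sigma^4(2-p^*)^2+o(1),\qquad
   p^*=\sqrt{1+\frac{3}{\eps^2\sigma^2}-\frac{1}{4\eps^2\sigma^4}}, \]
where $\sigma^2$ is the variance of the exactly calibrated Gaussian mechanism. Noise with density
proportional to $\exp\{-(|z|/\beta)^{p^*}\}$ attains this value. The expansion for $\delta>\delta_*$ is also
given. If $\delta\to0$ at any speed, $R_d^*(\delta)$ equals the error of the $\ell_2$ mechanism minus
$9\delta^{2/d}/(4\eps^2)+o(1)$. It follows that the $\ell_2$ mechanism is optimal within an additive
constant depending only on $\eps$, for every $d$ and every $\delta\le\delta_*$. The proofs use
Edgeworth and strong large-deviations expansions for spherical caps.
\end{abstract}

\section{Introduction}

Since differential privacy was introduced \cite{DMNS,DKMMN}, one of its basic tasks has been to release
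the sum of a collection of vectors from the unit ball of $\rR^d$. Private gradient descent performs this
operation at every step. The usual method adds $\mathcal N(0,\sigma^2I_d)$ noise, at a mean squared
error of $d\sigma^2$, and the smallest admissible $\sigma$ was found by Balle and Wang \cite{BW}.
Let $R_d^*(\delta)$ be the least error of any $(\eps,\delta)$-private mechanism. Packing and
fingerprinting arguments \cite{HT,BUV,SU} give lower bounds of the right order for problems of this kind,
with unspecified constant factors.

Sharper results are known in special settings. For $\delta=0$, staircase distributions are the optimal
additive noises \cite{GV,KSW}. Dong, Su and Zhang \cite{DSZ} showed that Gaussian noise has the best
high-dimensional tradeoff within a class of noises obeying a central limit theorem. Joseph, Kulesza and Yu
\cite{JKY} calibrated the {\em $\ell_2$ mechanism}, whose noise density is proportional to $e^{-|z|/\beta}$.
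They observed numerically that it beats the Gaussian mechanism and approaches it as $d$ grows.
The closest work is that of Wei, Bienstock and Polychroniadou \cite{WBP}. They proved that for fixed
$\delta$ below a threshold, no additive noise improves on the Gaussian in the limit $d\to\infty$, which
corresponds to an optimal error of
\begin{equation} d\sigma^2+o(d). \label{eq:first} \end{equation}
They also found by numerical search noises that beat both mechanisms in low dimension, and they left the
rate of convergence in their theorem open \cite[Sec.~3]{WBP}.

The expansion \eqref{eq:first} cannot rank these mechanisms, because it is shared by many of them. It
also gives no information when $\delta$ decreases with $d$. We settle both points, for arbitrary
mechanisms. For fixed $\delta\le\delta_*$ we prove (Theorem~\ref{thm:fixed})
\begin{equation} R_d^*(\delta)=d\sigma^2-\tfrac12\eps^2\sigma^4(2-p^*)^2+o(1). \label{eq:main1} \end{equation}
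Thus the remainder in \eqref{eq:first} converges to an explicit constant. When $d\to\infty$ and
$\delta\to0$ at arbitrary relative speeds, we prove (Theorem~\ref{thm:small})
\begin{equation} R_d^*(\delta)=R_{d,1}(\delta)-\frac{9\,\delta^{2/d}}{4\eps^2}+o(1), \label{eq:main2} \end{equation}
where $R_{d,1}(\delta)$ is the error of the exactly calibrated $\ell_2$ mechanism. The remainder in
\eqref{eq:main2} vanishes although $R_d^*(\delta)$ may be as large as $d^2/\eps^2$.

Both lower bounds come from one hypothesis test in a random direction. Its expected payoff depends on the
mechanism only through the length $r$ of the error vector, so an affine minorant in $r^2$ bounds the
mean squared error. Radius-dependent thresholds and supporting lines already appear in \cite{WBP}. The
step that yields the constant term is to make the test deliberately suboptimal away from the typical
radius, until its payoff becomes locally affine in $r^2$. The test then equalizes all competing radial
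laws, and in exchange its payoff at the typical radius increases. Converses based on binary tests are
standard in channel coding \cite{PPV}. The technique of combining an equalizing saddlepoint of a
Neyman--Pearson game with Edgeworth and strong large-deviations expansions was used there by Moulin
\cite{Moulin} to bound a constant term.

Sec.~\ref{sec:prelim} contains the definitions and Sec.~\ref{sec:main} the results and two applications.
Sec.~\ref{sec:tests} reduces the problem to the choice of a test, and Sec.~\ref{sec:caps} gives the
asymptotics of spherical caps. Achievability is proved in Sec.~\ref{sec:ach} and the converses in
Sec.~\ref{sec:conv}. Sec.~\ref{sec:concl} concludes. Two auxiliary proofs are in the appendices.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

The parameter $\eps>0$ is fixed throughout. The letters $c,C$ denote positive constants that may depend on
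$\eps$, and a subscript indicates further dependence. Logarithms are natural. The standard normal density
and tail are $\phi$ and $Q$. We write $|\cdot|$ for the Euclidean norm, $u$ for a fixed unit vector, and
$U$ for a uniformly distributed unit vector in $\rR^d$.

\subsection{Mechanisms and Risk}

A dataset $\bx$ is a finite multiset of vectors of norm at most one, of any size, and $s(\bx)$ is its sum.
Two datasets are neighbors if one is obtained from the other by adding one vector. A mechanism $M$ assigns
a random vector $M(\bx)\in\rR^d$ to each dataset. It is {\em $(\eps,\delta)$-private} if
\[ \Pr\{M(\bx)\in\calT\}\le e^\eps\Pr\{M(\bx')\in\calT\}+\delta \]
for all neighbors $\bx,\bx'$ and Borel sets $\calT$. Its risk is $\sup_\bx\eE|M(\bx)-s(\bx)|^2$, and
$R_d^*(\delta)$ is the infimum of the risk over all $(\eps,\delta)$-private mechanisms. These may be biased
and may depend on $\bx$ in any way.

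For $p,\beta>0$ let $f_{p,\beta}$ be the density on $\rR^d$ proportional to $\exp\{-(|z|/\beta)^p\}$. These
densities belong to the generalized gamma family of \cite{WBP}. If $Z\sim f_{p,\beta}$, then
$(|Z|/\beta)^p$ is a gamma variable of shape $d/p$. The mechanism $s(\bx)+Z$ with $Z\sim f$ has risk
$R(f)\triangleq\eE|Z|^2$. Let $R_{d,p}(\delta)$ be the infimum of $R(f_{p,\beta})$ over those $\beta$ for which
it is $(\eps,\delta)$-private. The Gaussian mechanism is the case $p=2$ and the $\ell_2$ mechanism is $p=1$.

\subsection{The Gaussian Privacy Curve}

For $v>0$ and $\theta\in\rR$ define
\begin{equation}
 F(v,\theta)\triangleq Q\Big(\frac{\theta-1/2}{\sqrt v}\Big)-e^\eps Q\Big(\frac{\theta+1/2}{\sqrt v}\Big),
 \qquad g(v)\triangleq F(v,\eps v).
\end{equation}
Gaussian noise with variance $v$ per coordinate is $(\eps,\delta)$-private if and only if $g(v)\le\delta$
\cite{BW}. Put
\begin{equation}
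 t_\pm\triangleq\frac{\eps v\pm1/2}{\sqrt v},\qquad \lambda(v)\triangleq\frac{\phi(t_-)}{2v^{3/2}},\qquad
 P(v)\triangleq1+\frac3{\eps^2v}-\frac1{4\eps^2v^2}.
\end{equation}

\begin{lemma}\label{lem:g}
{\bf (i)} The function $g$ decreases from $1$ to $0$, with $g'=-\lambda$ and $g''=\frac12\eps^2\lambda P$.
At $\theta=\eps v$ we have $\partial_\theta F=0$ and $\partial_\theta^2F=-2\lambda(v)$.

\noindent{\bf (ii)} There is a unique $v_*>0$ with $g(v_*)+v_*\lambda(v_*)=1$. If $v_0\ge v_*$, then $P(v_0)>0$,
and the tangent $\ell$ to $g$ at $v_0$ satisfies $\ell(0)\le1$ and $\ell(v)<g(v)$ for all $v>0$, $v\ne v_0$.
\end{lemma}
The proof is in Appendix~\ref{app:g}. Set $\delta_*\triangleq g(v_*)$. This is the supporting-line threshold
evaluated numerically in \cite[Table~2]{WBP}. Finally, define
\begin{equation} A(p,v)\triangleq\eps^2v^2(p-2)\Big(1-\frac{P(v)}{2p}\Big). \label{eq:A} \end{equation}
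For $v\ge v_*$ and $p^*=p^*(v)\triangleq\sqrt{P(v)}$, completing the square gives
\begin{equation}
 A(p,v)=A^*(v)+\eps^2v^2\frac{(p-p^*)^2}{p},\qquad A^*(v)\triangleq-\tfrac12\eps^2v^2(2-p^*)^2 .
 \label{eq:A*}
\end{equation}

\section{Main Result}
\label{sec:main}

\subsection{Fixed $\delta$}

For $0<\delta<1$ write $\sigma^2=g^{-1}(\delta)$. The limits below are as $d\to\infty$.

\begin{theorem}[Achievability]\label{thm:ach}
Uniformly for $(\delta,p)$ in compact subsets of $(0,1)\times(0,\infty)$,
\[ R_{d,p}(\delta)=d\sigma^2+A(p,\sigma^2)+O(d^{-1/2}). \]
\end{theorem}

Define
\[ \widehat R_d(\delta)\triangleq\begin{cases} d\sigma^2+A^*(\sigma^2), & 0<\delta\le\delta_*,\\[3pt]
 \dfrac{1-\delta}{1-\delta_*}\,\big[dv_*+A^*(v_*)\big], & \delta_*\le\delta<1.\end{cases} \]

\begin{theorem}[Converse]\label{thm:conv}
For each $\delta_1>0$, we have $R_d^*(\delta)\ge\widehat R_d(\delta)+o(1)$ uniformly for $\delta\in[\delta_1,1)$.
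\end{theorem}

\begin{theorem}\label{thm:fixed}
For each $\delta_1>0$, we have $R_d^*(\delta)=\widehat R_d(\delta)+o(1)$ uniformly for $\delta\in[\delta_1,1)$.
\end{theorem}
{\em Proof}. For $\delta\le\delta_*$, take $p=p^*(\sigma^2)$ in Theorem~\ref{thm:ach}. For $\delta>\delta_*$,
release $s(\bx)$ exactly with probability $\pi=(\delta-\delta_*)/(1-\delta_*)$, and otherwise use the
mechanism for $\delta_*$. The mixture is $(\eps,\delta)$-private because $\pi+(1-\pi)\delta_*=\delta$, and
its risk is multiplied by $1-\pi$. Theorem~\ref{thm:conv} matches both bounds. \hfill$\Box$

\subsection{Vanishing $\delta$}

\begin{theorem}\label{thm:small}
Let $d\to\infty$ and $\delta\to0$ in any manner, with $\delta=0$ allowed. Then
\[ R_d^*(\delta)=\inf_{p>0}R_{d,p}(\delta)+o(1)=R_{d,1}(\delta)-\frac{9\,\delta^{2/d}}{4\eps^2}+o(1), \]
and $R_d^*(\delta)\sim d^2(1-\delta^{2/d})/\eps^2$.
\end{theorem}
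An exponent and scale that attain the optimum within $o(1)$ are specified in Sec.~\ref{sec:gap}.

\begin{corollary}\label{cor}
We have
\[ \lim_{d\to\infty}\ \sup_{0\le\delta\le\delta_*}\Big[\inf_{p>0}R_{d,p}(\delta)-R_d^*(\delta)\Big]=0,
 \qquad \sup_{d\ge1}\ \sup_{0\le\delta\le\delta_*}\big[R_{d,1}(\delta)-R_d^*(\delta)\big]<\infty . \]
\end{corollary}
{\em Proof}. For a given tolerance, Theorem~\ref{thm:small} covers $\delta\le\delta_1$ and $d\ge d_1$, for some
$\delta_1>0$ and $d_1$. Theorems~\ref{thm:ach} and \ref{thm:fixed} cover $\delta_1\le\delta\le\delta_*$ and large $d$.
In the remaining dimensions use $R_{d,1}(\delta)\le R(f_{1,1/\eps})=d(d+1)/\eps^2$. This holds because
$f_{1,1/\eps}$ is $(\eps,0)$-private by the triangle inequality. \hfill$\Box$

\subsection{Gaussian Mechanism}

For fixed $\delta\le\delta_*$, the relative excess risk of the Gaussian mechanism is
$[\eps^2\sigma^2(2-p^*)^2/2+o(1)]/d$. This is the convergence rate asked for in \cite{WBP}, with its exact
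coefficient. For $\delta>\delta_*$ the Gaussian mechanism is suboptimal at first order, since $g$ lies strictly
above its tangent at $v_*$. As $\delta\to0$ we have $\sigma^2\sim2\eps^{-2}\log(1/\delta)$, so
Theorem~\ref{thm:small} gives
\[ \frac{d\sigma^2}{R_d^*(\delta)}\sim\frac{w}{1-e^{-w}},\qquad w=\frac2d\log\frac1\delta . \]
In this regime Gaussian noise is therefore first-order optimal if and only if $\log(1/\delta)=o(d)$.

\subsection{$\ell_2$ Mechanism}

For fixed $\delta\le\delta_*$, the excess risk of the $\ell_2$ mechanism tends to $\eps^2\sigma^4(p^*-1)^2$.
As $\delta\to0$ this tends to $9/(4\eps^2)$, in agreement with Theorem~\ref{thm:small}.
For example, $\eps=1$ and $\delta=10^{-5}$ give $\sigma^2\approx13.92$ and $p^*\approx1.10$. The limiting excess
risk is about $78$ for the Gaussian mechanism and about $2.0$ for the $\ell_2$ mechanism.
Since $A(1,v)=\eps^2v^2(P(v)/2-1)$, the $\ell_2$ mechanism eventually beats the Gaussian mechanism when
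$P(\sigma^2)<2$, and eventually loses when $P(\sigma^2)>2$. This explains the observation of \cite{JKY} in high
dimension.

\section{Hypothesis-Testing Lemmas}
\label{sec:tests}

A {\em boundary} is a continuous, strictly increasing, unbounded map $\rho:[0,\infty)\to[0,\infty)$. It defines
the test $\calT_\rho(u)\triangleq\{z:|z+u|>\rho(|z|)\}$ and the payoff
\begin{equation}
 \psi_\rho(r)\triangleq\Pr\{|rU+u|>\rho(r)\}-e^\eps\Pr\{\rho(|rU-u|)<r\}\ \in[-e^\eps,1].
\end{equation}
Let $S(c)\triangleq\Pr\{U\cdot u>c\}$ for $c\in\rR$. For $r>\rho(0)$,
\begin{equation}
 \psi_\rho(r)=S\Big(\frac{\rho(r)^2-r^2-1}{2r}\Big)-e^\eps S\Big(\frac{r^2-\rho^{-1}(r)^2+1}{2r}\Big).
 \label{eq:psi}
\end{equation}

\begin{lemma}\label{lem:dual}
If $\psi_\rho(r)\ge a-a'r^2$ for all $r\ge0$, with $a'>0$, then $R_d^*(\delta)\ge(a-\delta)/a'$ for every $\delta$.
\end{lemma}
{\em Proof}. We average over datasets, as in the Hunt--Stein argument. For fixed $z$, the sets of unit vectors
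$\{u:z\in\calT_\rho(u)\}$ and $\{u:z-u\in\calT_\rho(u)\}$ are caps, possibly empty or full. Fix $\eta>0$.
Empirical measures converge uniformly over half-spaces \cite{VC}. Hence there are unit vectors
$u_1,\dots,u_m$ such that, for every $z$,
\begin{equation}
 \frac1m\sum_{j=1}^m\Big[\mathbf 1\{z\in\calT_\rho(u_j)\}-e^\eps\mathbf 1\{z-u_j\in\calT_\rho(u_j)\}\Big]\ge\psi_\rho(|z|)-\eta .
 \label{eq:net}
\end{equation}
Let $N_1,\dots,N_m$ be independent and uniform on $\{0,\dots,L\}$. Let $\bx$ contain $N_j$ copies of $u_j$ for each
$j$, and put $Z=M(\bx)-s(\bx)$ for an $(\eps,\delta)$-private $M$. When $N_j\ge1$, apply the privacy inequality to the set
$s(\bx)+\calT_\rho(u_j)$ and the neighbor having one copy of $u_j$ fewer. Summing over the counts gives
\[ \Pr\{Z\in\calT_\rho(u_j)\}\le e^\eps\Pr\{Z-u_j\in\calT_\rho(u_j)\}+\delta+\frac1{L+1}, \]
where the last term accounts for $N_j=0$. Averaging over $j$ and using \eqref{eq:net}, we obtain
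$a-a'\eE|Z|^2\le\delta+\eta+1/(L+1)$. The risk of $M$ is at least $\eE|Z|^2$. Let $L\to\infty$ and $\eta\to0$. \hfill$\Box$

\medskip
For $f=f_{p,\beta}$ and $Z\sim f$, define
\[ \delta(f)\triangleq\int[f(z)-e^\eps f(z+u)]_+\,dz,\qquad \Lambda\triangleq\log\frac{f(Z)}{f(Z+u)},\qquad
 \rho_f(r)\triangleq(r^p+\eps\beta^p)^{1/p}. \]
The monotonicity in the shift used below also appears in \cite[Lemma~4.2]{WBP}.

\begin{lemma}\label{lem:NP}
Noise with density $f=f_{p,\beta}$ is $(\eps,\delta)$-private if and only if $\delta(f)\le\delta$. The quantity
$\delta(f)$ is continuous in $(p,\beta)$ and nonincreasing in $\beta$. For every boundary $\rho$,
\begin{equation}
 \delta(f)-\eE\psi_\rho(|Z|)=\eE\Big[|1-e^{\eps-\Lambda}|\,;\ Z\in\calT_\rho(u)\,\triangle\,\calT_{\rho_f}(u)\Big].
 \label{eq:NP}
\end{equation}
\end{lemma}
{\em Proof}. Privacy means that $\int[f(z)-e^\eps f(z+w)]_+dz\le\delta$ for all $|w|\le1$. The integral equals
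$\int_0^\infty\mathrm{vol}(\{f>s\}\setminus\{e^\eps f(\cdot+w)>s\})\,ds$. Both sets are balls, with centers $|w|$
apart, so the volume is nondecreasing in $|w|$. This proves the first claim and, by scaling, monotonicity in
$\beta$. Continuity follows from the $L^1$-continuity of $f_{p,\beta}$. Finally,
$\eE\psi_\rho(|Z|)=\int_{\calT_\rho(u)}[f(z)-e^\eps f(z+u)]\,dz$, and the integrand is positive exactly on
$\calT_{\rho_f}(u)$. \hfill$\Box$

\section{Refined Asymptotics of Spherical Caps}
\label{sec:caps}

Put $n\triangleq(d-1)/2$. For $|c|\le1$,
\begin{equation}
 S(c)=s_d\int_c^1(1-w^2)^{n-1}dw,\qquad s_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma(n)}
 =\sqrt{\frac d{2\pi}}\Big(1-\frac3{4d}+O(d^{-2})\Big). \label{eq:S}
\end{equation}

\subsection{Central Limit Regime}

By \eqref{eq:S}, the density of $\sqrt d\,U\cdot u$ is $\phi(t)[1-(t^4-6t^2+3)/(4d)]+O(d^{-2})$ for bounded $t$.
Integrating from $0$ gives the Edgeworth expansion
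\begin{equation} S(t/\sqrt d)=Q(t)-\frac{(t^3-3t)\phi(t)}{4d}+O(d^{-2}), \label{eq:edge} \end{equation}
uniformly for bounded $t$. Since $\eE(U\cdot u)^4=3/(d(d+2))$, we also have
\begin{equation} S(c)\le\frac3{d^2c^4},\qquad c>0. \label{eq:markov} \end{equation}

\begin{lemma}\label{lem:clt}
{\bf (i)} Let $r=\sqrt{dv}$ with $v$ in a compact subset of $(0,\infty)$. Suppose that
\[ \tfrac12[\rho(r)^2-r^2]=\theta+\frac{\theta_+}d+O(d^{-2}),\qquad \tfrac12[r^2-\rho^{-1}(r)^2]=\theta+\frac{\theta_-}d+O(d^{-2}), \]
with $\theta,\theta_\pm$ bounded. Then $\psi_\rho(r)=F(v,\theta)+h/d+O(d^{-2})$, where $h$ is a smooth function of
$(v,\theta,\theta_+,\theta_-)$. If $\theta=\eps v$ and $\theta_+-\theta_-=(2-p)\eps^2v$, then
\begin{equation} h=\lambda(v)\,\eps^2v^2\big(2p-2-\tfrac12P(v)\big). \label{eq:h} \end{equation}
{\bf (ii)} Let $\theta(\cdot)$ be smooth with $\theta(w)=\eps w$ and $\theta'(w)=\eps(1-p/2)$. At $v=w$, the function
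$F(v,\theta(v))$ has value $g(w)$, derivative $-\lambda(w)$, and second derivative $\frac12\eps^2\lambda(w)(P(w)-p^2)$.
\end{lemma}
{\em Proof}. Insert \eqref{eq:edge} into \eqref{eq:psi}. At $\theta=\eps v$ we have
$e^\eps\phi(t_+)=\phi(t_-)=2\lambda v^{3/2}$, so
\[ h=2\lambda v^{3/2}\Big[\frac{(t_+^3-3t_+)-(t_-^3-3t_-)}4-\frac{\theta_+-\theta_-}{\sqrt v}\Big]. \]
The first numerator equals $\eps^2\sqrt v\,(4-P(v))$, which gives \eqref{eq:h}. Part (ii) follows from
$F(v,\theta)=g(v)-\lambda(v)(\theta-\eps v)^2+O(|\theta-\eps v|^3)$ and Lemma~\ref{lem:g}(i). \hfill$\Box$

\subsection{Strong Large-Deviations Regime}
\label{sec:LD}

When $\delta\to0$ the relevant caps have small measure, and we need relative estimates of Bahadur--Rao type
\cite{BR}. They must remain uniform as the cap shrinks to a point. For $\tau\in(0,1)$ put
\begin{equation}
 q=1-\tau^2,\qquad \alpha=\frac1n,\qquad \zeta=\frac q{n\tau^2},\qquad \gamma=\alpha+\zeta=\frac1{n\tau^2},\qquad
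 r_0=\frac{2n\tau}\eps .
\end{equation}
The small parameter is $\gamma$. We will use the identities
\begin{equation} \zeta=q\gamma,\qquad \frac\tau{r_0}=\frac{\eps\alpha}2,\qquad r_0^2=\frac4{\eps^2\alpha\gamma}. \label{eq:id} \end{equation}
Define
\[ k(y)\triangleq\Big(1-\zeta\,\frac{e^{\alpha y}-1}\alpha\Big)^{1/2},\qquad J(y)\triangleq\int_{-\infty}^y\frac{e^w}{k(w)}\,dw,\qquad
 K\triangleq\frac{s_d\,q^n}{2n\tau}. \]
Then $1-\tau^2k(y)^2=qe^{\alpha y}$, and a substitution in \eqref{eq:S} gives
\begin{equation} S(\tau k(y))=KJ(y),\qquad c\,q^n\sqrt\gamma\le K\le C\,q^n\sqrt\gamma . \label{eq:KJ} \end{equation}

We regard $\alpha$ and $\zeta$ as free parameters. Call a function {\em regular} if it is jointly $C^\infty$ in its
variables and in $(\alpha,\zeta)$, for variables in a compact set and all small $\alpha,\zeta\ge0$. A regular function
differs from its value at $\alpha=\zeta=0$ by $O(\gamma)$, together with any fixed number of derivatives.

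\begin{lemma}\label{lem:ld}
{\bf (i)} Let $r=r_0\xi$, with $(y,\xi)$ in a compact subset of $\rR\times(0,\infty)$. For small $\gamma$,
\[ \Pr\{|rU+u|-r>\tau k(y)\}=KJ(Y_+),\qquad \Pr\{r-|rU-u|>\tau k(y)\}=KJ(Y_-), \]
where
\[ Y_\pm(y,\xi)=y+\frac1\alpha\log\Big(1+\alpha\Big[\pm\frac{\eps k(y)}{2\xi}-\frac{\zeta\eps^2e^{\alpha y}}{16\xi^2}\Big]\Big). \]
The functions $k,J,Y_\pm$ are regular. At $\alpha=\zeta=0$ they equal $1$, $e^y$ and $y\pm\eps/(2\xi)$.

\noindent{\bf (ii)} For all $r>0$ and $0<t<1$, $\ \Pr\{|rU+u|-r>t\}\le[(1-t^2)(1+t/r)]^n$.
\end{lemma}
{\em Proof}. With threshold $t$, the two probabilities in (i) are $S(c_\pm)$, where $c_\pm=t\mp(1-t^2)/(2r)$.
These are the caps used in \cite{JKY}. They satisfy
\begin{equation} 1-c_\pm^2=(1-t^2)\Big(1\pm\frac tr-\frac{1-t^2}{4r^2}\Big). \label{eq:factor} \end{equation}
For $t=\tau k(y)$ we have $c_\pm=t(1+O(\zeta))>0$, and \eqref{eq:factor} reads $1-c_\pm^2=qe^{\alpha Y_\pm}$.
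Thus $c_\pm=\tau k(Y_\pm)$, and \eqref{eq:KJ} applies. The singularities of $k$ and $Y_\pm$ at $\alpha=0$ are removable.
For $w\le0$ we have $k(w)\ge1$, and each derivative of $1/k(w)$ in $(\alpha,\zeta)$ grows at most polynomially in
$|w|$. Hence $J$ is regular by dominated convergence.

For (ii), suppose first that $c_+\ge0$. The substitution $1-w^2=(1-c_+^2)(1-s^2)$ has $w\ge s$, hence
$dw\le(1-c_+^2)\,ds$. So $S(c_+)\le(1-c_+^2)^n$, and \eqref{eq:factor} gives the claim. If $c_+<0$, then
$(1-t^2)(1+t/r)>1+t^2$ and the claim is trivial. \hfill$\Box$

\section{Achievability}
\label{sec:ach}

We prove Theorem~\ref{thm:ach}. Let $Z\sim f=f_{p,\beta}$. The gamma variable $X=(p/d)(|Z|/\beta)^p$ has mean $1$
and variance $p/d$, and
\[ V\triangleq|Z|^2/d=wX^{2/p},\qquad w\triangleq\beta^2(d/p)^{2/p}/d . \]
Let $(p,w)$ range over a compact subset of $(0,\infty)^2$. Then
\[ \eE V-w=O(d^{-1}),\qquad \eE(V-w)^2=\frac{4w^2}{pd}+O(d^{-2}),\qquad \eE|V-w|^3=O(d^{-3/2}). \]
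The event $X\notin[\frac12,2]$ has exponentially small probability and contributes an exponentially small amount
to these moments. On its complement, with $r=|Z|$,
\[ \pm\tfrac12\big[\rho_f^{\pm1}(r)^2-r^2\big]=\pm\frac{dV}2\Big[\Big(1\pm\frac{\eps p}{dX}\Big)^{2/p}-1\Big]
 =\frac{\eps V}X\pm\frac{(2-p)\eps^2V}{2dX^2}+O(d^{-2}). \]
Thus Lemma~\ref{lem:clt} applies with $\theta(v)=\eps v(v/w)^{-p/2}$, and \eqref{eq:h} holds at $v=w$.
By \eqref{eq:NP}, $\delta(f)=\eE\psi_{\rho_f}(|Z|)$. Taylor expansion about $V=w$ gives
\begin{align*}
 \delta(f)&=g(w)-\lambda(w)(\eE V-w)+\frac{\lambda(w)\eps^2w^2}d\Big[\frac{P(w)-p^2}p+2p-2-\frac{P(w)}2\Big]+O(d^{-3/2})\\
 &=g(\eE V)+\frac{\lambda(w)A(p,w)}d+O(d^{-3/2}).
\end{align*}
Choose $\beta$ so that $R(f)=d\,\eE V=d\sigma^2+A(p,\sigma^2)+s$, where $|s|\le1$. Then $w=\sigma^2+O(d^{-1})$ and
\[ \delta(f)=\delta-\frac{\lambda(\sigma^2)\,s}d+O(d^{-3/2}). \]
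For a large enough constant $C'$, the mechanism is private when $s=C'd^{-1/2}$ and is not private when
$s=-C'd^{-1/2}$. Monotonicity in $\beta$ completes the proof. \hfill$\Box$

\section{Converse}
\label{sec:conv}

Sec.~\ref{sec:cfix} proves Theorem~\ref{thm:conv}. For vanishing $\delta$, we construct a test in
Sec.~\ref{sec:eq}, compare its bound with explicit mechanisms in Sec.~\ref{sec:gap}, and deduce
Theorem~\ref{thm:small} in Sec.~\ref{sec:end}.

\subsection{Converse for Fixed $\delta$}
\label{sec:cfix}

Fix $v_1\ge v_*$. All estimates in this subsection are uniform in $v_0\in[v_*,v_1]$, and constants may depend on
$v_1$. Let $\ell$ be the tangent to $g$ at $v_0$, and $\lambda_0=\lambda(v_0)$. Fix a small $\eta>0$ and set
$p=p^*(v_0)-\eta>0$. Let $\chi:\rR\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[-1,1]$.
For a small $s>0$, independent of $d$, define
\[ \theta(v)=\eps v-\frac{\eps p}2(v-v_0)\,\chi\Big(\frac{v-v_0}s\Big),\qquad \rho(r)^2=r^2+2\theta(r^2/d). \]
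Then $\theta\ge0$ and $\theta'$ is bounded, so $\rho$ is a boundary for large $d$. Write $v=r^2/d$.

{\bf Extreme radii.} Choose $0<v_a<v_*/2$ and $v_b>v_1+1$ such that
\[ \eps v_a\le\tfrac14,\qquad 768(1+e^\eps)v_a\le\lambda_0,\qquad \ell(v_b)\le-e^\eps . \]
For $v\ge v_b$ we have $\psi_\rho(r)\ge-e^\eps\ge\ell(v)$. For $0<v\le v_a$ we have $\theta(v)\le\frac14$ and
$\rho^{-1}(r)\le r$, so \eqref{eq:psi} and \eqref{eq:markov} give
\[ \psi_\rho(r)\ge1-(1+e^\eps)S\Big(\frac1{4r}\Big)\ge1-768(1+e^\eps)v^2\ge1-\lambda_0v\ge\ell(v). \]
Also $\psi_\rho(0)=1\ge\ell(0)$.

{\bf Intermediate radii.} For $|v-v_0|\le s$, Lemma~\ref{lem:g}(i) and $|\theta(v)-\eps v|\le\eps p|v-v_0|/2$ give
\[ F(v,\theta(v))-\ell(v)\ge\big[\tfrac14\lambda_0\eps^2(P(v_0)-p^2)-O(s)\big](v-v_0)^2 . \]
Fix $s$ so small that the bracket is bounded away from zero. For $|v-v_0|\ge s$ we have $F(v,\theta(v))=g(v)>\ell(v)$.
By compactness,
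\begin{equation} F(v,\theta(v))-\ell(v)\ge c_\eta(v-v_0)^2,\qquad v_a\le v\le v_b . \label{eq:margin} \end{equation}
The number $v'=\rho^{-1}(r)^2/d$ solves $v'+2\theta(v')/d=v$. Therefore
\[ \tfrac12[r^2-\rho^{-1}(r)^2]=\theta(v')=\theta(v)-\frac{2\theta(v)\theta'(v)}d+O_\eta(d^{-2}). \]
Lemma~\ref{lem:clt}(i) applies with $\theta_+=0$ and $\theta_-=-2\theta\theta'$. It gives
$\psi_\rho(r)=F(v,\theta(v))+h(v)/d+O_\eta(d^{-2})$, where $h$ is Lipschitz. By \eqref{eq:h},
\[ h(v_0)=\lambda_0\big[A^*(v_0)-2\eps^2v_0^2\eta\big]<0 . \]
Put $\mu=\eta-h(v_0)>0$. By \eqref{eq:margin},
\[ \psi_\rho(r)-\ell(v)+\frac{\mu v}{v_0d}\ge c_\eta(v-v_0)^2-\frac{C_\eta|v-v_0|}d+\frac\eta d-\frac{C_\eta}{d^2}
 \ge\frac\eta d-O_\eta(d^{-2}). \]

{\bf The bound.} For large $d$ we have shown that $\psi_\rho(r)\ge\ell(v)-\mu v/(v_0d)$ for all $r\ge0$.
Lemma~\ref{lem:dual} gives, for $\delta\le\ell(0)$,
\[ R_d^*(\delta)\ge\frac{d\,(\ell(0)-\delta)}{\lambda_0+\mu/(v_0d)}
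 \ge\frac{\ell(0)-\delta}{\lambda_0v_0}\Big(dv_0-\frac\mu{\lambda_0}\Big)
 =\frac{\ell(0)-\delta}{\lambda_0v_0}\big[dv_0+A^*(v_0)-O(\eta)\big]. \]
For $\delta\le\delta_*$ take $v_0=\sigma^2$, which makes the prefactor $1$. For $\delta\ge\delta_*$ take $v_0=v_*$,
which makes it $(1-\delta)/(1-\delta_*)$. Since $\eta$ is arbitrary, Theorem~\ref{thm:conv} follows. \hfill$\Box$

\subsection{An Equalizing Test for Vanishing $\delta$}
\label{sec:eq}

We use the notation of Sec.~\ref{sec:LD}, together with $\xi=r/r_0$, $x=\xi-1$ and $K'=\eps e^{\eps/2}K$. Put
\[ \Sigma(\xi)=\frac2\eps\sinh\frac{\eps(1-\xi)}{2\xi},\qquad H(\xi)=\frac{1-\xi^2}2 . \]
The function $\Sigma$ decreases to $\Sigma(\infty)=-\frac2\eps\sinh\frac\eps2$. Fix $L\ge2$ with
$H(L)\le\Sigma(\infty)-1$, and let $I=[e^{-3},5L]$.

\begin{proposition}\label{prop:test}
Fix $\eta\in(0,1)$. For all small enough $\gamma$ there are numbers $a,a'=\frac12+O_\eta(\gamma)$ and a smooth function
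$b$, supported in $[\frac18,4L]$ and satisfying $b(\xi)=\frac32x+O_\eta(\gamma|x|+x^2)$, with the following properties.
The map $\rho(r)=r+\tau k(b(r/r_0))$ is a boundary. The slack
\[ \Omega(\xi)\triangleq\psi_\rho(r_0\xi)/K'-(a-a'\xi^2) \]
is nonnegative for all $\xi\ge0$, is bounded by $C_\eta$ on $I$, and satisfies
\begin{equation} \Omega(\xi)\le\gamma\,(2\eta x^2+C_\eta|x|^3),\qquad |x|\le\tfrac12 . \label{eq:slack} \end{equation}
\end{proposition}

{\em Proof}. {\bf The limiting test.} The function $b_*=\log(H/\Sigma)$ extends smoothly across $\xi=1$, with
$b_*(1)=0$ and $b_*'(1)=\frac32$. Take smooth cutoffs $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1$ equal $1$ on
$[\frac12,L]$ and vanish outside $[\frac14,2L]$. Let $\chi_2$ equal $1$ on $[\frac14,2L]$ and vanish outside $[\frac18,4L]$.
Put
\[ b_0=\chi_1b_*,\qquad W=e^{b_0}\Sigma-H . \]
The value $e^{b_0}\Sigma$ always lies between $H$ and $\Sigma$. We have $\Sigma\ge(1-\xi)/\xi>H$ on $(0,1)$, and
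$\Sigma>H$ on $[L,\infty)$. Hence $W\ge0$ everywhere, $W=0$ on $[\frac12,L]$, and $W\ge c$ on $I\setminus[\frac14,2L]$.
Write $e^{b_0}\Sigma=-xD(\xi)$, where $D$ is smooth and positive and $D(1)=1$.

{\bf The correction.} For coefficients $\omega_1,\omega_3$ to be chosen, let
\[ b=b_0-\gamma\chi_2\,(\omega_1x+\omega_3x^3). \]
Since $\rho'=1+O_\omega(\alpha\zeta)$, the map $\rho$ is a boundary for small $\gamma$. For $\xi\in I$, the number
$\xi'=\rho^{-1}(r_0\xi)/r_0$ solves $\xi'+\frac12\eps\alpha k(b(\xi'))=\xi$. By Lemma~\ref{lem:ld}(i),
\[ \Psi(\xi)\triangleq\frac{\psi_\rho(r_0\xi)}{K'}=\frac{J(Y_+(b(\xi),\xi))-e^\eps J(Y_-(b(\xi'),\xi))}{\eps e^{\eps/2}} . \]
By regularity and the implicit function theorem, the right side is a $C^\infty$ function of $\xi$ and of the four
small parameters $\alpha,\zeta,\gamma\omega_1,\gamma\omega_3$. At $\alpha=\zeta=0$ it equals $e^b\Sigma$.
Taylor's formula in these four parameters gives, in the norm of $C^2(I)$,
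\begin{equation} \Psi=H+W+\gamma\big[G+\chi_2(\omega_1x^2+\omega_3x^4)D\big]+O_\omega(\gamma^2). \label{eq:Psi} \end{equation}
Here $G=(\alpha G_1+\zeta G_2)/\gamma$, where $G_1,G_2$ are smooth functions that do not depend on the four parameters.
Matching Taylor coefficients at $\xi=1$, we may write on $I$
\[ G=g_0+g_1(\xi^2-1)+g_2x^2D+\widetilde G,\qquad |g_i|\le C_0,\quad |\widetilde G|\le C_0|x|^3, \]
where $C_0$ depends only on $\eps$. Choose
\[ \omega_1=\eta-g_2,\qquad \omega_3=\frac{C_0^2}{2\eta\min_ID^2}. \]
The arithmetic-geometric mean inequality then gives $|\widetilde G|\le(\frac12\eta x^2+\omega_3x^4)D$.

Let $a-a'\xi^2$ agree with $\Psi$ to first order at $\xi=1$. By \eqref{eq:Psi}, $a,a'=\frac12+O_\eta(\gamma)$.
On $[\frac14,2L]$,
\[ \Omega=W+\gamma\big[(\eta x^2+\omega_3x^4)D+\widetilde G\big]+O_\eta(\gamma^2x^2)
 \ge\tfrac12\gamma\eta x^2D-O_\eta(\gamma^2x^2)\ge0 \]
for small $\gamma$. The equality in this display also gives \eqref{eq:slack}. On the rest of $I$ we have
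$\Omega=W+O_\eta(\gamma)>0$.

{\bf Extreme radii.} For $0<\xi\le e^{-3}$ and for $\xi\ge5L$,
\[ \psi_\rho(r)=S\Big(\tau-\frac q{2r}\Big)-e^\eps S\Big(\tau+\frac q{2r}\Big). \]
This includes $r\le\tau$, where the second term vanishes. The right side is nonincreasing in $r$ and tends to
$\psi_\rho(0)=1$ as $r\to0$. So for $\xi\le e^{-3}$ we have $\Psi(\xi)\ge\Psi(e^{-3})=\Sigma(e^{-3})+O(\gamma)>1>a$.
For $\xi\ge5L$, we let $r\to\infty$ and use $S(\tau)=KJ(0)\le K$ to obtain
\[ \Psi(\xi)\ge-\frac{e^\eps-1}{\eps e^{\eps/2}}=\Sigma(\infty)\ge H(L)+1\ge a-a'\xi^2 . \]
\hfill$\Box$

\medskip
By Lemma~\ref{lem:dual}, this test gives for every $\delta$
\begin{equation} R_d^*(\delta)\ge B(\delta)\triangleq\frac{r_0^2}{a'}\Big(a-\frac\delta{K'}\Big). \label{eq:B} \end{equation}

\subsection{The Duality Gap}
\label{sec:gap}

Let $f^{\kappa,y_0}$ be the density $f=f_{p,\beta}$ determined by
\begin{equation} p=1+\tfrac12\kappa\zeta,\qquad \eps\beta^p=(r_0+\tau k(y_0))^p-r_0^p . \label{eq:family} \end{equation}
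We use two cases:
\[ \kappa=\tfrac32,\ y_0=0;\qquad\text{and}\qquad \kappa=0,\ |y_0|\le\alpha^{3/4}. \]
The first is our near-optimal mechanism. The second is the $\ell_2$ mechanism with $\beta=\tau k(y_0)/\eps$.
In this subsection $Z\sim f$, $r=|Z|$, $\xi=r/r_0$, $x=\xi-1$ and $T=|Z+u|-|Z|$. Limits are as $\gamma\to0$,
uniformly over both cases. The next lemma is proved in Appendix~\ref{app:tails}.

\begin{lemma}\label{lem:tails}
{\bf (i)} $\eE\xi^2=k(y_0)^2[1+\frac32\alpha+O(\alpha\gamma)]$, $\ \eE x^2\sim\alpha/2$, $\ \eE|x|^3=O(\alpha^{3/2})$, and
$\eE[(1+\xi)^2;|x|>\frac12]\le Ce^{-cn}$.

\noindent{\bf (ii)} Let $t_0=\min\{\tau,\rho_f(r)-r\}$. Then $\Pr\{T>t_0\}\le Cq^n$ and
$\Pr\{T>t_0,\ \xi\notin I\}\le Cq^ne^{-cn}$.
\end{lemma}

\begin{proposition}\label{prop:gap}
For fixed $\eta$ and $f=f^{\kappa,y_0}$,
\begin{equation}
 o(1)\le R(f)-B(\delta(f))-\Big(\frac32-\kappa\Big)^2\frac q{\eps^2}\le\frac{8\eta}{\eps^2}+o(1). \label{eq:gap}
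\end{equation}
Moreover,
\begin{equation} c\,q^{n+1}\gamma^{3/2}\le\delta(f)\le C\,q^n . \label{eq:size} \end{equation}
\end{proposition}

{\em Proof}. Let $\Delta$ be the quantity in \eqref{eq:NP} for the boundary of Proposition~\ref{prop:test}.
By \eqref{eq:B} and \eqref{eq:id},
\begin{equation}
 R(f)-B(\delta(f))=\frac{r_0^2}{a'}\Big[\eE\,\Omega(\xi)+\frac\Delta{K'}\Big],\qquad
 \frac{r_0^2}{a'}\sim\frac8{\eps^2\alpha\gamma}. \label{eq:split}
\end{equation}

{\bf Atypical radii.} For $\xi\notin I$ we have $\psi_\rho(r)\le\Pr\{T>t_0\mid r\}$. The symmetric difference in
\eqref{eq:NP} then lies in $\{T>t_0\}$, where $\Lambda>0$ and $|1-e^{\eps-\Lambda}|\le e^\eps$. Also
$q^n\le C\sqrt n\,K'$ by \eqref{eq:KJ}. By Lemma~\ref{lem:tails}, these radii contribute $O(\sqrt n\,e^{-cn})$ to the
bracket in \eqref{eq:split}. This is $o(\alpha\gamma)$ because $\gamma\ge\alpha$. The same lemma and \eqref{eq:slack}
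now give
\begin{equation} 0\le\eE\,\Omega(\xi)\le(\eta+o(1))\,\alpha\gamma . \label{eq:EOmega} \end{equation}

{\bf The likelihood-ratio boundary.} We claim that on $I$,
\begin{equation} \rho_f(r)=r+\tau k(b_f(\xi)),\qquad b_f=y_0+\kappa x+O(\gamma|x|+x^2). \label{eq:bf} \end{equation}
For $\kappa=0$ this holds with $b_f=y_0$. For $\kappa=\frac32$, put $m=(\rho_f(r)-r)/\tau$. The identity
$\rho_f(r)^p-r^p=(r_0+\tau)^p-r_0^p$ can be written as
\begin{equation}
 m\int_0^1\big(\xi+\tfrac12\eps\alpha ms\big)^{p-1}ds=\int_0^1\big(1+\tfrac12\eps\alpha s\big)^{p-1}ds . \label{eq:m}
\end{equation}
By the implicit function theorem, $m$ is regular. It equals $1$ if $\zeta=0$ or $\xi=1$, and it equals
$\xi^{-\kappa\zeta/2}$ if $\alpha=0$. Hence $(1-m^2)/\zeta$ is regular, and so is
$b_f=\alpha^{-1}\log(1+\alpha(1-m^2)/\zeta)$. This function vanishes at $\xi=1$ and equals $\kappa\log\xi$ at
$\alpha=\zeta=0$. This proves \eqref{eq:bf}.

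{\bf Evaluation of $\Delta$.} Condition on $\xi\in I$, and write $T=\tau k(y)$ for $y$ in a bounded interval.
The function $k$ is decreasing, so by Lemma~\ref{lem:ld}(i) the conditional density of $y$ is
\begin{equation} K\,\partial_yJ(Y_+(y,\xi))=Ke^{y+\eps/(2\xi)}(1+O(\gamma)). \label{eq:dens} \end{equation}
The log-likelihood ratio $\Lambda=[(r+T)^p-r^p]/\beta^p$ equals $\eps$ at $y=b_f$. By \eqref{eq:family},
$\partial\Lambda/\partial T=(\eps/\tau)(1+O(\gamma))$. Also $k'(y)=-\frac12\zeta(1+O(\gamma))$. Thus
\begin{equation} 1-e^{\eps-\Lambda}=\tfrac12\eps\zeta\,(b_f-y)(1+O(\gamma)). \label{eq:LR} \end{equation}
The symmetric difference in \eqref{eq:NP} is the event that $y$ lies between $b$ and $b_f$. Integrating the absolute
value of \eqref{eq:LR} against \eqref{eq:dens} over this interval gives the conditional contribution
\[ \tfrac14K'\zeta\,(b-b_f)^2\,\big[1+O_\eta(\gamma+|x|+|y_0|)\big]. \]
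Here $b-b_f=(\frac32-\kappa)x-y_0+O_\eta(\gamma|x|+x^2)$ and $y_0^2=o(\alpha)$. By Lemma~\ref{lem:tails}(i),
\[ \frac\Delta{K'}=\frac{\alpha\zeta}8\Big(\frac32-\kappa\Big)^2+o(\alpha\gamma). \]
Substituting this and \eqref{eq:EOmega} into \eqref{eq:split}, with $\zeta=q\gamma$, proves \eqref{eq:gap}.

Finally, $\delta(f)=\eE(1-e^{\eps-\Lambda})_+\le\Pr\{T>t_0\}\le Cq^n$. Restricting the expectation to $|x|\le\frac12$ and
$b_f-2\le y\le b_f-1$ gives $\delta(f)\ge cK\zeta$, by \eqref{eq:dens} and \eqref{eq:LR}. With \eqref{eq:KJ}, this
proves \eqref{eq:size}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:small}}
\label{sec:end}

Since $n\log(1/q)\ge n\tau^2=1/\gamma$, the bounds \eqref{eq:size} give $\delta(f)^{2/d}=q^{1+o(1)}$. For any $s>0$ the
ratio $(1-q^s)/(1-q)$ lies between $1$ and $s$. Hence, as $\gamma\to0$,
\begin{equation} \delta(f)^{2/d}=q+o(1),\qquad R(f)\sim r_0^2\sim\frac{d^2}{\eps^2}\big(1-\delta(f)^{2/d}\big). \label{eq:q} \end{equation}
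Fix a tolerance $\nu>0$. Choose $\eta$ and then $\gamma_0$ so small that, for $\gamma\le\gamma_0$, the middle term of
\eqref{eq:gap} has absolute value at most $\nu$, and the additive and relative errors in \eqref{eq:q} are at most $\nu$.

{\bf Calibration.} For large $d$, the condition $\gamma\le\gamma_0$ means $\tau\in[\tau_0,1)$, where $n\tau_0^2=1/\gamma_0$.
The function $\tau\mapsto\delta(f^{\kappa,0})$ is continuous. By \eqref{eq:size} it tends to $0$ as $\tau\to1$.
At $\tau=\tau_0$ we have $q^{n+1}\to e^{-1/\gamma_0}$, so its value there exceeds some $\delta_1>0$ for all large $d$.
Thus for each $\kappa\in\{0,\frac32\}$, every $\delta\in(0,\delta_1]$ equals $\delta(f^{\kappa,0})$ for some $\tau\in[\tau_0,1)$.
Applying \eqref{eq:B} and \eqref{eq:gap} at these two values of $\tau$ gives
\begin{equation}
 R_d^*(\delta)\le\inf_pR_{d,p}(\delta)\le R(f^{3/2,0})\le R_d^*(\delta)+\nu,\qquad
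 R_{d,1}(\delta)\le R_d^*(\delta)+\frac{9\delta^{2/d}}{4\eps^2}+C\nu . \label{eq:upper}
\end{equation}
Since $r_0\to\infty$, \eqref{eq:q} also gives the stated leading term of $R_d^*(\delta)$.

{\bf The loss of the $\ell_2$ mechanism.} It remains to show that
\begin{equation} R_{d,1}(\delta)\ge R_d^*(\delta)+\frac{9\delta^{2/d}}{4\eps^2}-C\nu . \label{eq:lower} \end{equation}
Use the value of $\tau$ with $\delta(f^{3/2,0})=\delta$, so that $B(\delta)\ge R(f^{3/2,0})-\nu\ge R_d^*(\delta)-\nu$.
If $q<\nu$, then \eqref{eq:lower} follows from $R_{d,1}\ge R_d^*$ and \eqref{eq:q}. Suppose $q\ge\nu$.
By Lemma~\ref{lem:tails}(i) and \eqref{eq:id},
\[ R(f^{0,0})=R(f^{3/2,0})+O(1)=B(\delta)+O(1),\qquad R(f^{0,y_0})-R(f^{0,0})=-(1+o(1))\frac{4qy_0}{\eps^2\alpha}. \]
At $y_0=\pm\alpha^{3/4}$ the last expression tends to $\mp\infty$. So for large $d$ there is an admissible $y_0$ with
\[ R(f^{0,y_0})=B(\delta)+\frac{9q}{4\eps^2}-2\nu . \]
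By \eqref{eq:gap}, $B(\delta(f^{0,y_0}))\le B(\delta)-\nu$. Since $B$ is decreasing, $\delta(f^{0,y_0})>\delta$.
This $\ell_2$ mechanism is therefore not private, and Lemma~\ref{lem:NP} gives $R_{d,1}(\delta)\ge R(f^{0,y_0})$.
This proves \eqref{eq:lower}.

{\bf The case $\delta=0$.} For every $\tau\in[\tau_0,1)$,
\[ \frac{d(d+1)}{\eps^2}\ge R_{d,1}(0)\ge R_d^*(0)\ge R_d^*(\delta(f^{0,0}))\ge\frac{d(d+1)\tau^2}{\eps^2}-\frac{9q}{4\eps^2}-\nu . \]
Let $\tau\to1$. Since $\nu$ is arbitrary, this together with \eqref{eq:upper} and \eqref{eq:lower} proves the theorem.
\hfill$\Box$

\section{Conclusion}
\label{sec:concl}

For each fixed $\eps$, Theorems~\ref{thm:fixed} and \ref{thm:small} determine the minimax error of private vector
summation within $o(1)$ as $d\to\infty$, uniformly over $0\le\delta<1$. For $\delta\le\delta_*$ it suffices to tune the
exponent and scale of a radial noise density. Bias, data-dependent noise and finer structure of the density
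gain only a vanishing amount, and fixing the exponent at $1$ costs only a bounded amount.

Our constants depend on $\eps$, and we have not quantified the $o(1)$ terms in the converses. The lower bounds use
datasets of unbounded size. The exact optimum in a fixed finite dimension, and the regime in which $\eps$ grows
with $d$, are not covered.

\appendix

\section{Proof of Lemma~\ref{lem:g}}
\label{app:g}

{\bf (i)} Differentiation gives
\[ \partial_\theta F=v^{-1/2}\,\phi\Big(\frac{\theta-1/2}{\sqrt v}\Big)\big(e^{\eps-\theta/v}-1\big), \]
which yields both statements at $\theta=\eps v$. Since $e^\eps\phi(t_+)=\phi(t_-)$ and $t_+-t_-=v^{-1/2}$, we have
$g'=\phi(t_-)\frac d{dv}v^{-1/2}=-\lambda$. Since $dt_-/dv=t_+/(2v)$, we have
$g''=\lambda\,(t_-t_++3)/(2v)=\frac12\eps^2\lambda P$. The limits $g(0+)=1$ and $g(\infty)=0$ follow from the definition.

{\bf (ii)} The quadratic $v^2P(v)$ has exactly one positive root $v_c$. So $g$ is concave on $[0,v_c]$ and strictly
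convex on $[v_c,\infty)$. The intercept $g(v)+v\lambda(v)$ has derivative $-vg''(v)$. It starts at $1$, increases
on $(0,v_c)$, and then decreases to $0$. Hence $v_*$ exists, is unique and exceeds $v_c$, and $\ell(0)\le1$ when
$v_0\ge v_*$. Strict convexity gives $g>\ell$ on $[v_c,\infty)\setminus\{v_0\}$. On $[0,v_c]$ the function $g-\ell$ is concave,
nonnegative at $0$ and positive at $v_c$. It is therefore positive on $(0,v_c]$. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:tails}}
\label{app:tails}

{\bf (i)} Put $N=(r_0/\beta)^p$. Then $N\xi^p$ is a gamma variable of shape $d/p$. By \eqref{eq:family} and \eqref{eq:id},
\[ N=\frac\eps{(1+\frac12\eps\alpha k(y_0))^p-1}=\frac{2n}{p\,k(y_0)}\,(1+O(\alpha\zeta)). \]
Recall that $d=2n+1$, that $p=1+O(\zeta)$, and that either $p=1$ or $k(y_0)=1$. Stirling's formula gives
\[ \eE\xi^2=\frac{\Gamma((d+2)/p)}{\Gamma(d/p)\,N^{2/p}}=k(y_0)^2\Big[1+\Big(\frac2p-\frac12\Big)\alpha+O(\alpha\gamma)\Big], \]
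which is the first claim. The variable $\xi^p$ has mean $1+O(\alpha^{3/4})$ and variance $(1+o(1))\alpha/2$. The other claims
follow from the central moments and Chernoff bounds of the gamma distribution.

{\bf (ii)} We first show that
\begin{equation} (1-t_0^2)^n\le C\,q^n(1+\xi)^2 . \label{eq:t0} \end{equation}
For $\kappa=0$ the left side is at most $q^ne^{|y_0|}$. For $\kappa=\frac32$, the function $\rho_f(r)-r=\tau m$ is nonincreasing
in $r$ because $p\ge1$. So $t_0=\tau$ when $\xi\le1$. When $\xi>1$ we have $m\le1$, and \eqref{eq:m}, which holds for all
$\xi>0$, gives $m\ge(2\xi)^{1-p}$. Hence $1-m^2\le\kappa\zeta\log(2\xi)$. Since $\tau^2\zeta=q\alpha$,
\[ 1-t_0^2=q+\tau^2(1-m^2)\le q\,(1+\alpha\kappa\log2\xi)\le q\,(2\xi)^{\alpha\kappa}. \]
This proves \eqref{eq:t0}. By Lemma~\ref{lem:ld}(ii),
\[ \Pr\{T>t_0\mid\xi\}\le C\,q^n(1+\xi)^2\Big(1+\frac{\eps\alpha}{2\xi}\Big)^n . \]
For $\xi\ge e^{-3}$ the last factor is bounded, and part (i) applies. For $\xi<e^{-3}$ and small $\alpha$ it is at most
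$\xi^{-n}$. By Stirling's formula, the density of $\xi$ satisfies
\[ \frac{pN^{d/p}}{\Gamma(d/p)}\,\xi^{2n}e^{-N\xi^p}\le e^{(2+o(1))n}\,\xi^{2n}. \]
Therefore $\eE[\xi^{-n};\xi<e^{-3}]\le e^{-(1+o(1))n}$, and both claims follow. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim and A. Smith, ``Calibrating noise to sensitivity in private data analysis,'' {\em Proc. TCC}, 2006.
\bibitem{DKMMN} C. Dwork, K. Kenthapadi, F. McSherry, I. Mironov and M. Naor, ``Our data, ourselves: Privacy via distributed noise generation,'' {\em Proc. EUROCRYPT}, 2006.
\bibitem{BW} B. Balle and Y.-X. Wang, ``Improving the Gaussian mechanism for differential privacy: Analytical calibration and optimal denoising,'' {\em Proc. ICML}, 2018.
\bibitem{HT} M. Hardt and K. Talwar, ``On the geometry of differential privacy,'' {\em Proc. STOC}, 2010.
\bibitem{BUV} M. Bun, J. Ullman and S. Vadhan, ``Fingerprinting codes and the price of approximate differential privacy,'' {\em Proc. STOC}, 2014.
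\bibitem{SU} T. Steinke and J. Ullman, ``Between pure and approximate differential privacy,'' {\em J. Privacy and Confidentiality}, vol.~7, no.~2, 2016.
\bibitem{GV} Q. Geng and P. Viswanath, ``The optimal noise-adding mechanism in differential privacy,'' {\em IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{KSW} A. Kulesza, A. T. Suresh and Y. Wang, ``General staircase mechanisms for optimal differential privacy,'' {\em Proc. AISTATS}, 2025.
\bibitem{DSZ} J. Dong, W. J. Su and L. Zhang, ``A central limit theorem for differentially private query answering,'' {\em Proc. NeurIPS}, 2021; arXiv:2103.08721.
\bibitem{JKY} M. Joseph, A. Kulesza and A. Yu, ``Approximate differential privacy of the $\ell_2$ mechanism,'' {\em Proc. ICML}, 2025; arXiv:2502.15929.
\bibitem{WBP} Y. Wei, A. Bienstock and A. Polychroniadou, ``Asymptotic optimality of the high-dimensional Gaussian mechanism and improved low-dimensional mechanisms for differential privacy,'' {\em Proc. ICML}, 2026; arXiv:2606.08681.
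\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Moulin} P. Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' arXiv:1311.0181.
\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, ``On the uniform convergence of relative frequencies of events to their probabilities,'' {\em Theory Probab. Appl.}, vol.~16, 1971.
\bibitem{BR} R. R. Bahadur and R. Ranga Rao, ``On deviations of the sample mean,'' {\em Ann. Math. Statist.}, vol.~31, 1960.
\end{thebibliography}

\end{document}
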